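\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\lm}{\lambda}
\newcommand{\vk}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mH}{\mathcal{H}}

\begin{document}

\title[A short proof of convergence to equilibrium]
{A short proof of convergence to equilibrium for gradient flows of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Novaga and Okabe: a gradient flow of open
planar curves with uniform bounds converges smoothly, provided that each energy
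level contains finitely many stationary curves. We also verify this finiteness
for the shortening-straightening flow, under clamped and symmetric Navier
boundary conditions, without elliptic integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For gradient flows of curvature energies, uniform estimates usually give
convergence to an equilibrium only along a sequence of times (e.g.\
\cite{DKS,Lin,NO1}). Novaga and Okabe \cite[Theorem 3.1]{NO} proved that the
whole flow converges if there are finitely many equilibria at each energy
level. For the elastic energy, full convergence has since been obtained from
{\L}ojasiewicz--Simon inequalities \cite{DPS,MP,RS}. That method relies on
analyticity, so it does not cover the general functionals of \cite{NO}.

The aim of this note is to give a simpler proof of the theorem of Novaga and
Okabe. We take one stationary limit point and surround it with a shell that
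contains no other. The flow spends a finite total time in the shell and moves
with bounded speed. It therefore crosses the shell finitely often, and ends up
inside.

The proof in \cite{NO} works with two limits, three interlaced sequences of
times, and a lemma that finds almost stationary times in prescribed short
intervals. The standard route for gradient systems (see \cite{HJ}) shows that
the $\omega$-limit set is connected and that all its points are stationary. The
second step needs either a lemma of the same kind or continuous dependence on
the initial data, which is not among the hypotheses. Our proof uses none of
these steps. Its two ingredients are known in other settings. The crossing
estimate is the classical one from the deformation lemma and from Morse theory
(e.g.\ \cite{Ra,Us}). The idea of estimating the velocity of the constant speed
parametrization is taken from Rupp and Spener \cite{RS}.

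The note is organized as follows. In Section \ref{abstract} we give the shell
argument and illustrate it in Hilbert spaces. In Section \ref{geometric} we
deduce the main theorem, whose proof needs only Lemmas \ref{shell} and
\ref{speed}. In Section \ref{application} we turn to the equation
\begin{equation}\label{ss}
\pd_t\gm=-(2\vk_{ss}+\vk^3-\lm^2\vk)\nu,\qquad \lm\neq0,
\end{equation}
where $\vk$ is the curvature and $\nu$ the unit normal. The curves join $(0,0)$
to $(R,0)$, with $R>0$, and satisfy one of the following:
\begin{enumerate}
\item[(i)] the \emph{clamped condition}: the unit tangents at the two ends are
given vectors $\tau_0$, $\tau_1$;
\item[(ii)] the \emph{symmetric Navier condition}: $\vk=\alpha$ at both ends,
where $|\alpha|<|\lm|$.
\end{enumerate}
In \cite{NO} the finiteness hypothesis is checked for these problems by a long
analysis of period integrals. For $\alpha=0$ the equilibria have also been
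classified by M\"uller and Yoshizawa \cite{MY}. We use only the constant force
vector of an elastica, which is classical (see \cite{SH}). The point is that
the force and the energy determine the length explicitly.

\section{Abstract gradient flows}\label{abstract}

In the following lemma, $u$ stands for a trajectory and $g$ for its rate of
energy dissipation.

\begin{lem}\label{shell}
Let $(K,d)$ be a compact metric space, let $u:[0,\infty)\to K$ be uniformly
continuous, and let $g:[0,\infty)\to[0,\infty]$ be integrable. Set
\[
Z=\{p\in K\mid u(t_j)\to p\ \text{and}\ g(t_j)\to0\
\text{for some sequence}\ t_j\to\infty\}.
\]
If $Z$ is discrete, then $u(t)$ converges to a point of $Z$ as $t\to\infty$.
\end{lem}

\begin{proof}
Since $g$ is integrable and $K$ is compact, there is a point $p\in Z$. For
every small $\ve>0$, the compact shell
\[
S=\{q\in K\mid \ve\le d(q,p)\le2\ve\}
\]
does not meet $Z$. By the definition of $Z$, there is then $\delta>0$ such that
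$g(t)\ge\delta$ for all large $t$ with $u(t)\in S$. Hence the total time that
$u$ spends in $S$ is finite.

We have $d(u(t),p)<\ve$ at arbitrarily large times. If also $d(u(t),p)>2\ve$ at
arbitrarily large times, there would be infinitely many disjoint intervals on
which $u$ stays in $S$ and $d(u,p)$ goes from $\ve$ to $2\ve$. This is
impossible, because uniform continuity gives a positive lower bound for their
lengths. Thus $d(u(t),p)\le2\ve$ for all large $t$.
\end{proof}

As an illustration we treat the Hilbert space setting of
\cite[Section 2]{NO}. Let $\mH$ be a Hilbert space and let
$F:\mH\to[0,\infty]$ have compact sublevel sets. Write $\pd^0F$ for the element
of least norm of the subdifferential. Assume that $\|\pd^0F\|$ is lower
semicontinuous, and that $F(v_j)\to F(v)$ whenever $v_j\to v$ and
$\pd^0F(v_j)\to0$. The last property is used tacitly in \cite{NO} to identify
the energy of a limit.

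\begin{thm}
Let $u:[0,\infty)\to\mH$ and $F\circ u:[0,\infty)\to\R$ be locally absolutely
continuous, with
\[
u_t=-\pd^0F(u),\qquad \frac{d}{dt}F(u)=-\|u_t\|^2\qquad\text{for a.e.\ }t.
\]
If the set $\{v\mid \pd^0F(v)=0,\ F(v)=A\}$ is discrete for every $A$, then
$u(t)$ converges to a stationary point.
\end{thm}

\begin{proof}
Take $K=\{F\le F(u(0))\}$ and $g=\|\pd^0F(u)\|^2$. Then
$\int_0^\infty g\,dt\le F(u(0))$, and so
$\|u(t)-u(t')\|^2\le F(u(0))\,|t-t'|$. Every point of $Z$ is stationary and has
energy $\lim_{t\to\infty}F(u(t))$. Hence Lemma \ref{shell} applies.
\end{proof}

\section{Geometric gradient flows}\label{geometric}

Let $I=[0,1]$ and let $\mE$ be a geometric functional of curves $\gm:I\to\R^2$
that is bounded from below. We write $\nabla\mE$ for its Euler--Lagrange
operator, $s$ for arclength and $\tau=\gm_s$ for the unit tangent. Given a
boundary condition $\mB$, consider the problem
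\begin{equation}\label{flow}
\pd_t\gm=-\nabla\mE(\gm)\ \text{ in }I,\qquad
\mB(\gm)=0\ \text{ on }\pd I,\qquad \gm(\cdot,0)=\gm_0 .
\end{equation}
Its stationary solutions of energy $A$ form the set
\[
\Sigma_A=\{\tilde\gm\mid \nabla\mE(\tilde\gm)=0,\ \mB(\tilde\gm)=0,\
\mE(\tilde\gm)=A\}.
\]
The hypotheses of \cite{NO} are the following.

\begin{asum}[Compatibility]\label{A1}
Along the flow \eqref{flow},
\[
\frac{d}{dt}\mE(\gm(t))=-\int_{\gm(t)}|\nabla\mE(\gm(t))|^2\,ds .
\]
\end{asum}

\begin{asum}[Regularity]\label{A2}
The solution $\gm$ is smooth on $I\times[0,\infty)$, and
\begin{equation}\label{bounds}
|\pd_t\gm|\le C,\qquad \int_{\gm(t)}|\pd_s^m\gm|^2\,ds\le C_m\quad(m\ge1),
\end{equation}
with constants independent of $t$. The quantity
$\int_\gm|\nabla\mE(\gm)|^2\,ds$ depends continuously on the curve in the
$C^\infty$-topology.
\end{asum}

\begin{asum}[Finiteness]\label{A3}
Every $\Sigma_A$ is a finite set.
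\end{asum}

We make explicit three conventions on which \cite{NO} also relies.
\begin{enumerate}
\item[(a)] Curves are taken up to reparametrization, and the
$C^\infty$-topology refers to their constant speed parametrizations on $I$.
\item[(b)] The curves $\gm(t)$ stay in a bounded region of the plane.
\item[(c)] The $C^\infty$-limits of sequences $\gm(t_j)$ are again curves, and
the energy and the boundary condition pass to these limits.
\end{enumerate}
Without (a), a nonempty $\Sigma_A$ is never finite. The proof in \cite{NO} uses
(b) to apply the Arzel\`a--Ascoli theorem, and (c) to place the subsequential
limits in a single $\Sigma_A$.

The main result is the following.

\begin{thm}[{\cite[Theorem 3.1]{NO}}]\label{main}
Let $\gm$ be a solution of \eqref{flow}. Under Assumptions \ref{A1}--\ref{A3},
$\gm(t)$ converges in the $C^\infty$-topology to a smooth stationary solution
as $t\to\infty$.
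\end{thm}

Put $s(x,t)=\int_0^x|\gm_x|\,dx$ and $L(t)=s(1,t)$. The constant speed
parametrization $\Gm(t)$ of $\gm(t)$ is given by
\[
\Gm(y,t)=\gm(x,t),\qquad\text{where}\quad s(x,t)=yL(t),\quad y\in I .
\]

\begin{lem}\label{speed}
The family $\{\Gm(t)\}_{t\ge0}$ is relatively compact in $C^\infty(I;\R^2)$,
and $\pd_t\Gm$ is uniformly bounded.
\end{lem}

\begin{proof}
The case $m=1$ of \eqref{bounds} says that $L\le C_1$. Hence
\[
\int_0^1|\pd_y^m\Gm|^2\,dy=L^{2m-1}\int_\gm|\pd_s^m\gm|^2\,ds
\]
is bounded for each $m\ge1$. Compactness follows from (b) and the
Arzel\`a--Ascoli theorem. Next, an integration by parts gives
\[
\pd_ts=\int_0^x\tau\cdot\gm_{tx}\,dx
=\bigl[\tau\cdot\gm_t\bigr]_0^x-\int_0^x\gm_{ss}\cdot\gm_t\,|\gm_x|\,dx .
\]
So $|\pd_ts|$, and in particular $|L'|$, is at most $C(2+\sqrt{C_1C_2})$.
Differentiating $s(x,t)=yL(t)$ at fixed $y$, we find
$|\gm_x|\,\pd_tx=yL'-\pd_ts$. Therefore
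$\pd_t\Gm=\gm_t+(yL'-\pd_ts)\,\tau$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the closure of $\{\Gm(t)\}_{t\ge0}$ in $C^\infty(I;\R^2)$, and let
$d$ be the uniform distance. Since $K$ is compact in $C^\infty$, the distance
$d$ induces the $C^\infty$-topology on $K$. By Lemma \ref{speed}, the map
$t\mapsto\Gm(t)$ is Lipschitz for $d$.

By Assumption \ref{A1}, the energy decreases to a finite limit $A$, and
$g(t)=\int_{\gm(t)}|\nabla\mE|^2\,ds$ is integrable. Let $Z$ be the set of
Lemma \ref{shell} for $u=\Gm$. Every curve in $Z$ satisfies $\nabla\mE=0$ by
Assumption \ref{A2}, and $\mB=0$ and $\mE=A$ by (c). Thus $Z\subset\Sigma_A$ is
finite, and Lemma \ref{shell} gives the conclusion.
\end{proof}

\begin{rem}
The proof needs $\Sigma_A$ only to be discrete, and only at the limit energy.
It also allows distinct stationary curves to have the same image. The Hausdorff
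distance, which is used in \cite{NO}, does not separate such curves.
\end{rem}

\begin{rem}
The theorem would be false if (b) were simply omitted. Take
$\mE=\int_\gm e^{-\gm_1}\,ds$, with the two ends sliding orthogonally along two
horizontal lines. A vertical segment moves with abscissa $\log(1+t)$, and so
does not converge. Yet Assumptions \ref{A1} and \ref{A2} hold, and every
$\Sigma_A$ is empty. Indeed, the tangent angle of a stationary curve solves
$\theta_s=\sin\theta$, so the tangent is vertical at most once.
\end{rem}

\section{Application to the shortening-straightening flow}\label{application}

We now consider \eqref{ss}, where we may take $\lm>0$. Here $\nu$ is the
rotation of $\tau$ by $\pi/2$, so that $\tau_s=\vk\nu$ and $\nu_s=-\vk\tau$.
For $|\alpha|<\lm$ set
\[
\mE_{\lm,\alpha}(\gm)=\int_\gm(\vk^2-2\alpha\vk+\lm^2)\,ds,\qquad
\mE_\lm=\mE_{\lm,0}.
\]
Since $2\lm|\vk|\le\vk^2+\lm^2$, we have
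\begin{equation}\label{coercive}
2\lm\int_\gm|\vk|\,ds\le\mE_\lm(\gm)\le
\frac{\lm}{\lm-|\alpha|}\,\mE_{\lm,\alpha}(\gm).
\end{equation}
If $\pd_t\gm=V\nu$, then $\pd_t\vk=V_{ss}+\vk^2V$ and $\pd_t\,ds=-\vk V\,ds$.
Hence
\[
\frac{d}{dt}\mE_{\lm,\alpha}(\gm)
=\int_\gm(2\vk_{ss}+\vk^3-\lm^2\vk)V\,ds
+\bigl[2(\vk-\alpha)V_s-2\vk_sV\bigr]_{x=0}^{x=1}.
\]
At the ends we have $V=0$, together with $V_s=0$ in case (i) and $\vk=\alpha$
in case (ii). So Assumption \ref{A1} holds, with $\mE=\mE_\lm$ in case (i) and
$\mE=\mE_{\lm,\alpha}$ in case (ii).

We take the estimates \eqref{bounds} as a hypothesis. For global existence and
a priori estimates, see \cite{Lin} in case (i), and \cite{NO1} and
\cite[Appendix B]{NO} in case (ii). Given \eqref{bounds}, the rest of
Assumption \ref{A2} and the conventions (b) and (c) are immediate, because the
ends are fixed and the length is at least $R$. It remains to verify Assumption
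\ref{A3}.

By an \emph{elastica} we mean a unit speed curve with $\gm(0)=(0,0)$ and
$2\vk_{ss}+\vk^3-\lm^2\vk=0$. Its \emph{force}
\[
P=(P_1,P_2)=(\vk^2-\lm^2)\tau+2\vk_s\nu
\]
is constant, since $P_s=(2\vk_{ss}+\vk^3-\lm^2\vk)\nu$. In particular $\vk$ and
$\vk_s$ are bounded, so the elastica extends to all $s\in\R$. It is determined
by the data $\tau(0)$, $\vk(0)$, $P$, which are subject only to
$P\cdot\tau(0)=\vk(0)^2-\lm^2$. As the solution of an analytic ODE, it is
jointly analytic in $s$ and these data.

Suppose that $\gm(L)=(R,0)$ for some $L\in\R$. Then $\int_0^L\tau\,ds=(R,0)$
and $\int_0^L\nu\,ds=(0,R)$. Integrating $P\cdot\tau$ and $P\cdot\nu$, we get
\begin{equation}\label{force}
RP_1=\int_0^L(\vk^2-\lm^2)\,ds,\qquad RP_2=2\bigl(\vk(L)-\vk(0)\bigr).
\end{equation}
Put $a=\int_0^L(\vk^2+\lm^2)\,ds$. Since $\vk^2\le\lm^2+|P|$, it follows that
\begin{equation}\label{length}
L=\frac{a-RP_1}{2\lm^2},\qquad R|P|\le|a|+4\sqrt{\lm^2+|P|}.
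\end{equation}
In particular, a bound on $|a|$ gives a bound on $|P|$.

\begin{lem}\label{family}
Let $J$ be an open interval or a circle. Let $\gm_z$ be elasticae whose data
depend analytically on $z\in J$, and let $a:J\to\R$ be bounded and analytic.
Suppose that either
\begin{enumerate}
\item[(1)] $J$ is an interval and $|P(z)|\to\infty$ at both of its ends, or
\item[(2)] $J$ is a circle and some $\gm_z$ does not pass through $(R,0)$.
\end{enumerate}
Then only finitely many arcs $\gm_z|_{[0,L]}$ end at $(R,0)$ and have
$\mE_\lm=a(z)$.
\end{lem}

\begin{proof}
Define the analytic functions
\[
L(z)=\frac{a(z)-RP_1(z)}{2\lm^2},\qquad \Phi(z)=\gm_z(L(z))-(R,0).
\]
By \eqref{length}, each arc in question has $L=L(z)$ and $\Phi(z)=0$. At any
zero of $\Phi$, the first identity in \eqref{force} gives
\[
\int_0^{L(z)}(\vk^2+\lm^2)\,ds=RP_1(z)+2\lm^2L(z)=a(z).
\]
So $P$ is bounded on $\{\Phi=0\}$, by \eqref{length}. In both cases it follows
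that $\{\Phi=0\}$ is a compact proper subset of $J$. Since $\Phi$ is analytic,
this set is finite.
\end{proof}

\subsection{Clamped boundary condition}

\begin{lem}\label{clamped}
Under condition {\rm(i)}, every $\Sigma_A$ is finite.
\end{lem}

\begin{proof}
The force $P$ and the end curvatures $k_0$, $k_1$ of a stationary curve satisfy
\begin{equation}\label{W}
P\cdot\tau_0=k_0^2-\lm^2,\qquad P\cdot\tau_1=k_1^2-\lm^2,\qquad
RP_2=2(k_1-k_0).
\end{equation}
Let $W\subset\R^4$ be the set of all solutions $(k_0,k_1,P)$ of \eqref{W}. Each
point of $W$ determines the elastica with data $\tau_0$, $k_0$, $P$. On $W$, a
bound on $P$ also bounds $k_0$ and $k_1$. By Lemma \ref{family} with
$a\equiv A$, it is therefore enough to write $W$ as a finite union of analytic
curves of two kinds: curves that tend to infinity at both ends, and closed
curves that satisfy (2).

Write $\tau_i=(c_i,d_i)$. After eliminating $P_2$, the system \eqref{W} becomes
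\[
c_iP_1=Q_i:=k_i^2-\lm^2-\frac{2d_i}{R}(k_1-k_0),\qquad i=0,1 .
\]
Suppose first that $c_0=c_1=0$, so that $d_0=\pm1$. Then $Q_0=0$ expresses
$k_1$ as a polynomial of degree two in $k_0$, and $Q_1=0$ becomes an equation
of degree four. Hence $W$ consists of at most four lines, along which only
$P_1$ varies.

Otherwise $P$ is a polynomial function of $(k_0,k_1)$, and $W$ is its graph
over the conic $c_1Q_0=c_0Q_1$. This conic has the nonzero quadratic part
$c_1k_0^2-c_0k_1^2$, and it contains the two points $\pm(\lm,\lm)$, where
$P=0$. If it is a parabola, a hyperbola, or a union of at most two lines, then
each branch tends to infinity at both ends. The remaining possibility is an
ellipse. The elasticae given by $\pm(\lm,\lm)$ are the two circles of radius
$1/\lm$ tangent to $\tau_0$ at the origin. They meet only at the origin, so at
least one of them misses $(R,0)$. Thus (2) holds.
\end{proof}

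Theorem \ref{main} now yields the following.

\begin{thm}
Every global smooth solution of \eqref{ss} with condition {\rm(i)} that
satisfies \eqref{bounds} converges in the $C^\infty$-topology to a stationary
solution.
\end{thm}

\subsection{Symmetric Navier boundary condition}

This includes the zero curvature condition $\alpha=0$.

\begin{lem}\label{navier}
Under condition {\rm(ii)}, every $\Sigma_A$ is finite.
\end{lem}

\begin{proof}
Let $\gm\in\Sigma_A$ have length $L$, and write $\tau=(\cos\theta,\sin\theta)$
with $\theta$ continuous. By \eqref{force} we have $P_2=0$. Hence
$P_1\cos\theta=\alpha^2-\lm^2\ne0$ at both ends. We may therefore take
$z=\theta(0)$ in one of the intervals $J=(-\pi/2,\pi/2)$ or
$J=(\pi/2,3\pi/2)$. The data of $\gm$ are then
\[
\tau(0)=(\cos z,\sin z),\qquad \vk(0)=\alpha,\qquad
P=\Bigl(\frac{\alpha^2-\lm^2}{\cos z},\,0\Bigr).
\]
As $z$ ranges over $J$, these data define a family that satisfies (1) of Lemma
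\ref{family}.

Moreover $\cos\theta(L)=\cos z$, so $\theta(L)=2\pi n+\sigma z$ with $n\in\Z$
and $\sigma=\pm1$. Thus
\[
\mE_\lm(\gm)=A+2\alpha\int_\gm\vk\,ds
=A+2\alpha\bigl(2\pi n+(\sigma-1)z\bigr)=:a(z).
\]
By \eqref{coercive}, only finitely many $n$ occur. Lemma \ref{family}, applied
to each choice of $J$, $\sigma$ and $n$, shows that $\Sigma_A$ is finite.
\end{proof}

Using Theorem \ref{main} once more, we obtain the last result.

\begin{thm}
Every global smooth solution of \eqref{ss} with condition {\rm(ii)} that
satisfies \eqref{bounds} converges in the $C^\infty$-topology to a stationary
solution.
\end{thm}

\begin{thebibliography}{99}

\bibitem{DPS} A. Dall'Acqua, P. Pozzi, and A. Spener,
\emph{The {\L}ojasiewicz--Simon gradient inequality for open elastic curves},
J. Differential Equations \textbf{261} (2016), 2168--2209.

\bibitem{DKS} G. Dziuk, E. Kuwert, and R. Sch\"atzle,
\emph{Evolution of elastic curves in $\R^n$: existence and computation},
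SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

\bibitem{HJ} A. Haraux and M. A. Jendoubi,
\emph{The Convergence Problem for Dissipative Autonomous Systems},
SpringerBriefs in Mathematics, Springer, 2015.

\bibitem{Lin} C.-C. Lin,
\emph{$L^2$-flow of elastic curves with clamped boundary conditions},
J. Differential Equations \textbf{252} (2012), 6414--6428.

\bibitem{MP} C. Mantegazza and M. Pozzetta,
\emph{The {\L}ojasiewicz--Simon inequality for the elastic flow},
arXiv:2007.16093.

\bibitem{MY} M. M\"uller and K. Yoshizawa,
\emph{Classification and stability of penalized pinned elasticae},
arXiv:2409.17877.

\bibitem{NO1} M. Novaga and S. Okabe,
\emph{Curve shortening-straightening flow for non-closed planar curves with
infinite length}, arXiv:1306.1398.

\bibitem{NO} M. Novaga and S. Okabe,
\emph{Convergence to equilibrium of gradient flows defined on planar curves},
J. Reine Angew. Math. \textbf{733} (2017). Numbering refers to arXiv:1306.1406.

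\bibitem{Ra} P. H. Rabinowitz,
\emph{Minimax Methods in Critical Point Theory with Applications to
Differential Equations}, CBMS Regional Conf. Ser. in Math. \textbf{65},
Amer. Math. Soc., 1986.

\bibitem{RS} F. Rupp and A. Spener,
\emph{Existence and convergence of the length-preserving elastic flow of
clamped curves}, arXiv:2009.06991.

\bibitem{SH} H. Singh and J. A. Hanna,
\emph{On the planar elastica, stress, and material stress}, arXiv:1706.03047.

\bibitem{Us} M. Usher,
\emph{Linking and the Morse complex}, arXiv:1207.0889.

\end{thebibliography}

\end{document}
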